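\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bfseries Talagrand's convolution conjecture by induction on the dimension}
\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\bf Abstract}}

\vskip .1in

We prove Talagrand's convolution conjecture by a short induction on the
dimension, using only the Cauchy--Schwarz inequality and the bound
$\log t\leq t-1$. The same induction gives the Gaussian estimate. In both
cases the constants are smaller than those of the martingale proof.

\section{Introduction}

Denote by $\mu$ the normalized counting measure on $\{-1,1\}^n$. For
$0<\rho<1$ the noise operator is given by
\[
T_\rho f(x):=\int f(z)\prod_{i=1}^n(1+\rho x_iz_i)\,d\mu(z).
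\]
Talagrand \cite{Talagrand} conjectured that there is a constant $C_\rho$,
independent of $n$, such that all $f\geq0$ with $\int f\,d\mu=1$ satisfy
\[
\mu(T_\rho f>\eta)\leq\frac{C_\rho}{\eta\sqrt{\log\eta}},\qquad\eta>1.
\]

One can ask the same question for the standard Gaussian measure $\gamma_n$
and the Ornstein--Uhlenbeck operator
\[
Q_\rho f(x):=\int_{\mathbb{R}^n}
f(\rho x+\sqrt{1-\rho^2}\,y)\,d\gamma_n(y).
\]
After a dimension-dependent estimate in \cite{BallEtAl}, this version was
solved by Eldan and Lee \cite{EldanLee} up to a power of $\log\log\eta$,
and in full by Lehec \cite{Lehec}.

On the cube, Chen \cite{Chen} came within a power of $\log\log\eta$ by
coupling reverse heat processes. Lu, Guo and Fang \cite{LuGuoFang}
developed this method into a proof of the conjecture, and Marsh
\cite{Marsh} carried it over to finite state spaces. The simplest proof
known to us is that of Shaposhnikov \cite{Shaposhnikov}. It compares two
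transforms built from a stopped likelihood martingale, and gives the
constants $\sqrt{(1+\rho)/(1-\rho)}$ on the cube and
$[2(1-\rho^2)]^{-1/2}$ in Gauss space.

Here we strengthen the conjecture to an inequality which passes directly
from dimension $n-1$ to dimension $n$. No stopping time, change of
measure, martingale transform or entropy estimate is needed, and the
Gaussian case requires no stochastic calculus. The resulting constants are
\[
\frac12\sqrt{\frac{1+\rho}{1-\rho}}
\qquad\text{and}\qquad
\frac{1}{2\sqrt{1-\rho^2}},
\]
smaller than those of \cite{Shaposhnikov} by the factors $2$ and $\sqrt2$.

Two ideas are taken from \cite{Shaposhnikov}: the sign of the contribution
of an edge that crosses the level set, which is \eqref{eq:edge} below, and
the use of Cauchy--Schwarz one coordinate at a time given the noiseless
point. Induction through a two-point inequality, followed by the central
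limit theorem, is a classical scheme; our model is Bobkov's proof of the
Gaussian isoperimetric inequality \cite{Bobkov}. What we add is the
induction hypothesis \eqref{eq:main} and Lemma~\ref{lem:phi}, which closes
the induction.

\section{Boolean case}

We write $\mathbb{E}_\mu$ for the average over a cube of any dimension.
The cube of dimension $0$ is a single point, and there $T_\rho$ is the
identity. Recall that $T_\rho$ is a symmetric Markov operator.

It is convenient to fix the level at $1$ and let the mean of $f$ vary. To
a function $f\geq0$, not identically zero, we attach
\[
\begin{gathered}
A:=\{T_\rho f>1\},\qquad a:=\mu(A),\qquad m:=\mathbb{E}_\mu f,\\[1mm]
h:=T_\rho1_A,\qquad V:=\mathbb{E}_\mu[fh(1-h)].
\end{gathered}
\]
Since $0\leq h\leq1$, we have $0\leq V\leq m/4$. Put
\[
\Phi(a,m):=\frac{a^2}{m}\log\frac1m,
\qquad K:=\frac{1+\rho}{1-\rho}.
\]

\emph{Plan of the proof.} We show by induction on $n$ that
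\begin{equation}\label{eq:main}
\Phi(a,m)\leq KV.
\end{equation}
For $m=1/\eta$, this and $V\leq m/4$ give the conjecture. In the induction
step we cut the cube into two halves. Let $2\delta$ be the difference
between the densities of $A$ in these halves. By Lemma~\ref{lem:V}, the
right side of \eqref{eq:main} exceeds its average over the halves by at
least $\delta^2/m$. By Lemma~\ref{lem:phi}, the left side exceeds its
average by at most $\delta^2/m$.

\medskip

For $n\geq1$ write $z=(z_1,z')$, let $p_\pm:=(1\pm\rho z_1)/2$, and define
\[
f_\pm(z'):=\frac{1\pm\rho}{2}f(1,z')+\frac{1\mp\rho}{2}f(-1,z').
\]
These are nonzero, nonnegative functions on $\{-1,1\}^{n-1}$. Let
$A_\pm$, $a_\pm$, $m_\pm$, $h_\pm$, $V_\pm$ be the objects attached to
them, and let $\delta:=(a_+-a_-)/2$. Since
$T_\rho f(\pm1,\cdot)=T_\rho f_\pm$, the sets $A_\pm$ are the two sections
of $A$. Therefore
\[
a=\frac{a_++a_-}{2},\qquad m=\frac{m_++m_-}{2},\qquad h=p_+h_++p_-h_-.
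\]
Also, for every function $g$ of $z'$ alone,
\begin{equation}\label{eq:sections}
\mathbb{E}_\mu[f_\pm g]=2\,\mathbb{E}_\mu[fp_\pm g].
\end{equation}

\begin{lemma}\label{lem:V}
For $n\geq1$,
\[
V\geq\frac{V_++V_-}{2}+\frac{\delta^2}{Km}.
\]
\end{lemma}

\begin{proof}
As $p_++p_-=1$,
\[
h(1-h)=p_+h_+(1-h_+)+p_-h_-(1-h_-)+p_+p_-(h_+-h_-)^2.
\]
Multiply by $f$ and average. By \eqref{eq:sections} and
$p_+p_-=(1-\rho^2)/4$,
\begin{equation}\label{eq:variance}
V=\frac{V_++V_-}{2}+\frac{1-\rho^2}{4}\,\mathbb{E}_\mu[f(h_+-h_-)^2].
\end{equation}
By symmetry we may assume that $\delta\geq0$. We have
\begin{equation}\label{eq:edge}
(T_\rho f_+-1)(1_{A_+}-1_{A_-})\geq0,
\end{equation}
because both factors are nonnegative on $A_+$ and nonpositive off $A_+$.
Average \eqref{eq:edge}, and use the symmetry of $T_\rho$, then
\eqref{eq:sections} and $2p_+\leq1+\rho$:
\begin{equation}\label{eq:delta}
2\delta\leq\mathbb{E}_\mu[f_+(h_+-h_-)]
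\leq(1+\rho)\,\mathbb{E}_\mu\bigl[f\,|h_+-h_-|\bigr].
\end{equation}
By Cauchy--Schwarz,
$4\delta^2\leq(1+\rho)^2m\,\mathbb{E}_\mu[f(h_+-h_-)^2]$. It remains to
insert this in \eqref{eq:variance}, since $K=(1+\rho)^2/(1-\rho^2)$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $\alpha$ and $\beta>0$ be random variables on a finite probability
space, with $\mathbb{E}\alpha=a$ and $\mathbb{E}\beta=m\leq1$. Then
\[
\Phi(a,m)\leq\mathbb{E}\,\Phi(\alpha,\beta)
+\frac{\operatorname{Var}\alpha}{m}.
\]
\end{lemma}

\begin{proof}
The bound $\log t\leq t-1$ at $t=\beta/m$ gives
\[
\Phi(\alpha,\beta)\geq
\Bigl(1+\log\frac1m\Bigr)\frac{\alpha^2}{\beta}-\frac{\alpha^2}{m}.
\]
The bracket is positive, and $\mathbb{E}[\alpha^2/\beta]\geq a^2/m$ by
Cauchy--Schwarz. Hence
$\mathbb{E}\,\Phi(\alpha,\beta)\geq\Phi(a,m)+(a^2-\mathbb{E}\alpha^2)/m$.
\end{proof}

\begin{theorem}\label{thm:boolean}
If $f\geq0$, $\mathbb{E}_\mu f=1$ and $\eta>1$, then
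\[
\mu(T_\rho f>\eta)\leq
\frac12\sqrt{\frac{1+\rho}{1-\rho}}\,\frac{1}{\eta\sqrt{\log\eta}}.
\]
\end{theorem}

\begin{proof}
We first prove \eqref{eq:main} for all nonzero $f\geq0$. If $m\geq1$, then
$\Phi(a,m)\leq0\leq V$, so let $m<1$. For $n=0$ the set $A$ is then empty,
and $\Phi(a,m)=0$. For $n\geq1$, let $(\alpha,\beta)$ take the values
$(a_\pm,m_\pm)$ with probability $1/2$ each, so that
$\operatorname{Var}\alpha=\delta^2$. Lemma~\ref{lem:phi}, the induction
hypothesis and Lemma~\ref{lem:V} give in turn
\[
\begin{aligned}
\Phi(a,m)&\leq\frac{\Phi(a_+,m_+)+\Phi(a_-,m_-)}{2}+\frac{\delta^2}{m}\\
&\leq K\,\frac{V_++V_-}{2}+\frac{\delta^2}{m}\leq KV.
\end{aligned}
\]

Now let $\mathbb{E}_\mu f=1$ and apply \eqref{eq:main} to $f/\eta$. Then
$m=1/\eta$ and $a=\mu(T_\rho f>\eta)$, and we get
$\eta a^2\log\eta\leq KV\leq K/(4\eta)$, as claimed.
\end{proof}

\begin{remark}
\upshape
The induction also gives Marsh's extension \cite{Marsh}, with an explicit
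constant. Let $P$ be a Markov matrix with positive entries and invariant
law $\pi$. Replace $\mu$ by $\pi^{\otimes n}$ and $T_\rho$ by
$T:=P^{\otimes n}$, and set
\[
h:=T^*1_A,\qquad K:=\max_{x,y,w}\frac{P(x,w)}{P(y,w)}.
\]
There is now one section $f_x(z'):=\sum_wP(x,w)f(w,z')$ for each state
$x$. With $k_x:=P(x,z_1)/\pi(z_1)$ we have $\sum_x\pi(x)k_x=1$ and
$h=\sum_x\pi(x)k_xh_x$. Writing $[t]_+:=\max(t,0)$, we find in place of
\eqref{eq:variance}
\[
\begin{gathered}
V=\sum_x\pi(x)V_x+\sum_{x,y}\pi(x)\pi(y)D_{xy},\\
D_{xy}:=\mathbb{E}_\mu\bigl[fk_xk_y[h_x-h_y]_+^2\bigr].
\end{gathered}
\]
The analogue of \eqref{eq:edge}, Cauchy--Schwarz and $k_x\leq Kk_y$ give
\[
a_x-a_y\leq\mathbb{E}_\mu[fk_x(h_x-h_y)]\leq\sqrt{KmD_{xy}}.
\]
The variance of $x\mapsto a_x$ under $\pi$ equals
$\sum_{x,y}\pi(x)\pi(y)[a_x-a_y]_+^2$, so it is at most
$Km\bigl(V-\sum_x\pi(x)V_x\bigr)$. Lemma~\ref{lem:phi} closes the
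induction as before, and the weak-type bound holds with the constant
$\sqrt K/2$.
\end{remark}

\section{Gaussian case}

\emph{Plan of the proof.} We pass to the limit from cubes of large
dimension. The functions that arise hardly change along an edge, and for
such functions the factor $1+\rho$ in \eqref{eq:delta} can be replaced by
a number close to $1$.

\begin{lemma}\label{lem:flat}
Let $\kappa\geq1$, and let $f>0$ be a function on a cube such that
$f(y)\leq\kappa f(z)$ whenever $y$ and $z$ differ in one coordinate. Then
\[
\mu(T_\rho f>\eta\,\mathbb{E}_\mu f)\leq
\frac{\kappa}{2\sqrt{1-\rho^2}}\,\frac{1}{\eta\sqrt{\log\eta}},
\qquad\eta>1.
\]
\end{lemma}

\begin{proof}
The hypothesis is inherited by $f_\pm$ and by positive multiples of $f$,
so the induction can be run within this class of functions. Since
$f_\pm(z')$ is a convex combination of $f(1,z')$ and $f(-1,z')$, we have
$f_\pm(z')\leq\kappa f(z_1,z')$ for both values of $z_1$. Thus
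\eqref{eq:delta} holds with $\kappa$ in place of $1+\rho$. Consequently
Lemma~\ref{lem:V}, and with it the proof of Theorem~\ref{thm:boolean}, is
valid with $K=\kappa^2/(1-\rho^2)$.
\end{proof}

\begin{theorem}\label{thm:gaussian}
If $f\geq0$ is a Borel function on $\mathbb{R}^n$,
$\int f\,d\gamma_n=1$ and $\eta>1$, then
\[
\gamma_n(Q_\rho f>\eta)\leq
\frac{1}{2\sqrt{1-\rho^2}}\,\frac{1}{\eta\sqrt{\log\eta}}.
\]
\end{theorem}

\begin{proof}
We begin with $f=c+\varphi$, where $c>0$ is a constant and
$0\leq\varphi\in C_c^\infty(\mathbb{R}^n)$. Write the points of
$\{-1,1\}^{nN}$ as $x=(x^1,\ldots,x^N)$ with $x^j\in\{-1,1\}^n$, and set
\[
s_N(x):=\frac{x^1+\dots+x^N}{\sqrt N},\qquad f_N:=f\circ s_N.
\]
A change of one coordinate moves $s_N$ by $2/\sqrt N$, and $\log f$ is
Lipschitz. So Lemma~\ref{lem:flat} applies to $f_N$ with
$\kappa=\kappa_N\to1$. By the central limit theorem, the law of $s_N$
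under $\mu$ tends weakly to $\gamma_n$. In particular,
$\mathbb{E}_\mu f_N\to1$.

For fixed $x$, let $Z\in\{-1,1\}^{nN}$ have independent coordinates and
mean $\rho x$. Then
\[
T_\rho f_N(x)=\mathbb{E}f\Bigl(\rho s_N(x)
+\frac{1}{\sqrt N}\sum_{j=1}^N(Z^j-\rho x^j)\Bigr).
\]
The vectors $Z^j-\rho x^j$ are independent and centered, have covariance
$(1-\rho^2)I$, and have norm at most $2\sqrt n$. Following Lindeberg,
replace them one at a time by independent centered Gaussian vectors with
the same covariance. By Taylor's formula, each replacement changes the
expectation by at most $CN^{-3/2}$, where $C$ depends only on $f$ and $n$.
Hence
\[
\max_x\bigl|T_\rho f_N(x)-Q_\rho f(s_N(x))\bigr|\leq C/\sqrt N.
\]
Fix $1<\theta<\eta$. For large $N$, the inequality
$Q_\rho f(s_N(x))>\eta$ therefore implies
$T_\rho f_N(x)>\theta\,\mathbb{E}_\mu f_N$. The set $\{Q_\rho f>\eta\}$ is
open, so weak convergence and Lemma~\ref{lem:flat} yield
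\[
\begin{aligned}
\gamma_n(Q_\rho f>\eta)
&\leq\liminf_{N\to\infty}\mu(Q_\rho f\circ s_N>\eta)\\
&\leq\frac{1}{2\sqrt{1-\rho^2}}\,\frac{1}{\theta\sqrt{\log\theta}}.
\end{aligned}
\]
Now let $\theta\uparrow\eta$.

An arbitrary probability density $f$ is the limit in $L^1(\gamma_n)$ of
densities $g_k$ of the above form. As $Q_\rho$ is bounded on
$L^1(\gamma_n)$, we may assume that $Q_\rho g_k\to Q_\rho f$ almost
everywhere. Fatou's lemma then gives
\[
\gamma_n(Q_\rho f>\eta)\leq
\liminf_{k\to\infty}\gamma_n(Q_\rho g_k>\eta).\qedhere
\]
\end{proof}

In \cite{Shaposhnikov} the Gaussian bound is stated for $P_{1-s}f(B_s)$,
where $B$ is a Brownian motion and $(P_t)$ is the heat semigroup. This
random variable has the law of $Q_{\sqrt s}f$ under $\gamma_n$, so that
statement follows from Theorem~\ref{thm:gaussian} with $\rho=\sqrt s$.

\section{The role of AI in this proof}

The argument and the text were produced by Claude, an AI model, with
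\cite{Shaposhnikov} as the starting point. They have not been refereed or
checked in a proof assistant.

\end{document}
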